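\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bB}{\mathbb B}
\newcommand{\bT}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bk}{\mathbf k}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfQ}{\mathsf Q}
\newcommand{\gaa}{\mathsf g}
\newcommand{\barK}{\overline{\mathsf K}}
\newcommand{\barP}{\overline{\mathsf P}}
\newcommand{\barQ}{\overline{\mathsf Q}}
\newcommand{\barV}{\overline V}
\newcommand{\Kt}{\mathsf K_{\triangle}}
\newcommand{\Sn}{\mathcal S_n(\Sigma)}
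\newcommand{\rSn}{\overline{\mathcal S}_n(\Sigma)}
\newcommand{\A}{\mathcal A_{\hat q}(\Sigma,\lambda)}
\newcommand{\rA}{\overline{\mathcal A}_{\hat q}(\Sigma,\lambda)}
\newcommand{\tra}{\mathrm{tr}^A_\lambda}
\newcommand{\rtra}{\overline{\mathrm{tr}}{}^A_\lambda}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\rankZ}{rank_{\mathcal Z}}
\DeclareMathOperator{\Frac}{Frac}

\title{Center of stated $\SL(n)$-skein algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Karuo and Wang on the center of a stated $\SL(n)$-skein algebra at an odd root of unity and on the rank over this center. The commutation matrix of the L\^e--Yu quantum torus is the skew part of a bilinear form. We show that the symmetric part of this form depends only on boundary weights. The problem then reduces to finding the fixed points of a rotation of the boundary. The same argument covers the reduced algebras, for every triangulation.
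\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The stated $\SL(n)$-skein algebra $\Sn$ of a punctured bordered surface $\Sigma$ was defined by L\^e and Sikora \cite{LS21}, and its reduced quotient $\rSn$ by L\^e and Yu \cite{LY23}. At a root of unity, the Unicity theorem \cite{BG02,FKBL19} describes the generic irreducible representations of such algebras. They are parametrized by characters of the center, and the square of their dimension is the rank over the center.

For $n=2$, centers and ranks were computed by Korinman \cite{Kor21} and Yu \cite{Yu23}. For general $n$ and $\Sigma$ without interior punctures, L\^e and Yu placed $\Sn$ between a quantum space and a quantum torus, which turns the question into one about an integer matrix. Karuo and Wang answered it at odd roots of unity in \cite{KW24}, and built on that work to study even roots of unity in \cite{KW25}. Related computations are due to Wang \cite{Wan25} for surfaces without boundary, and to Baseilhac, Faitg and Roche \cite{BFR26} for quantum graph algebras.

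This paper gives a new proof of the main results of \cite{KW24}.

\subsection{Main results}
Let $\hat q^2$ have order $m''$, and put
\[
m'=m''/\gcd(n,m''),\qquad d=\gcd(2n,m'),\qquad m=m'/d .
\]
\emph{We assume throughout that $m'$ is odd.} This includes the case of odd $m''$, and is the weaker hypothesis given in the addendum to \cite{KW24}.

Let $\Sigma$ be a triangulable essentially bordered pb surface without interior punctures, and let $\lambda$ be any triangulation. Suppose that the compact surface $\overline\Sigma$ has $b$ boundary circles, of which $t$ are \emph{even}, that is, carry an even number of punctures. Put $r(\Sigma)=\#\partial\Sigma-\chi(\Sigma)$.

The quantum trace $\tra$ embeds $\Sn$ in a quantum torus $\A$ and sends certain webs $\gaa_v$, $v\in V'_\lambda$, to the generators $a_v$. There is also an integer matrix $\sfK_\lambda$ with rows indexed by $V'_\lambda$. These objects are recalled in Section~\ref{sec:tori}. Set
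\[
\Lambda_{m'}=\{\bk\in\bZ^{V'_\lambda}\mid \bk\sfK_\lambda\equiv0 \bmod m'\}.
\]
Each puncture $p$ has vertices $u_{p,1},\dots,u_{p,n-1}\in V'_\lambda$, and we write $\gaa_{p,l}=\gaa_{u_{p,l}}$. Let $\sfB$ be the set of elements
\begin{equation}\label{eq:B}
\gaa_{p_1,l}^{\,k}\,\gaa_{p_2,l}^{\,m'-k}\cdots\gaa_{p_{r-1},l}^{\,k}\,\gaa_{p_r,l}^{\,m'-k}
\qquad(0\le k\le m',\ 1\le l\le n-1),
\end{equation}
where $p_1,\dots,p_r$ are the punctures of an even circle in cyclic order. Let $\cY_\lambda\subset\Sn$ be the subalgebra generated by $\sfB$ and the monomials $\gaa^{\bk}$ with $\bk\in\Lambda_{m'}\cap\bN^{V'_\lambda}$. The following are Theorems 1, 2 and 4 of \cite{KW24}.

\begin{introthm}[Theorem~\ref{thm:center}(a)]\label{intro:1}
The center of $\A$ is generated by $\tra(\sfB)$ and the $a^{\bk}$ with $\bk\in\Lambda_{m'}$.
\end{introthm}

\begin{introthm}[Theorem~\ref{thm:center}(b)]\label{intro:2}
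An element $x\in\Sn$ is central if and only if $\gaa^{m'\bk}x\in\cY_\lambda$ for some $\bk\in\bN^{V'_\lambda}$.
\end{introthm}

\begin{introthm}[Theorem~\ref{thm:rank}]\label{intro:3}
We have
\[
\rankZ\Sn=\rankZ\A=d^{\,r(\Sigma)-t}\,m^{(n^2-1)r(\Sigma)-t(n-1)}.
\]
\end{introthm}

Their reduced counterparts, Theorems 5--7 of \cite{KW24}, are proved in Theorem~\ref{thm:reduced}. In \cite{KW24} these use a specially chosen triangulation; here $\lambda$ is arbitrary.

The idea is as follows. The commutation form of the torus is $n(K-K^T)$ for a bilinear form $K$. We show that
\[
K(x,y)+K(y,x)=\langle wx,wy\rangle ,
\]
where $wx$ is a tuple of $\mathfrak{sl}_n$-weights, one for each boundary edge. So $a^x$ is central exactly when $2K(x,y)\equiv\langle wx,wy\rangle \bmod m'$ for all $y$. Since $m'$ is odd, a central exponent is determined modulo $\Lambda_{m'}$ by its boundary weight. Taking $y$ on the boundary shows that this weight is invariant under a rotation, and the invariant weights are realized by \eqref{eq:B}.

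The proof in \cite{KW24} computes the blocks of $\sfK_\lambda\sfQ_\lambda$, shows by skein relations that \eqref{eq:B} is central, and solves the resulting congruences by two successive corrections. It then repeats these steps with other blocks in the reduced case. Here all of this is replaced by Proposition~\ref{prop:weights}, Lemma~\ref{lem:ext} and Proposition~\ref{prop:key}. We use no result of \cite{KW24}. Our inputs are Theorems~\ref{thm:LY1} and \ref{thm:LY2}, due to L\^e and Yu, on which \cite{KW24} also rests.

Several ingredients come from earlier work. The statements, the elements \eqref{eq:B}, and the use of the matrix $G$ below are from \cite{KW24}. The reduction to the torus is the standard one, suggested in \cite{LY23} and carried out in \cite{KW24}. Counting balanced vectors by cocycles follows \cite{Yu23,KW24}. Studying an alternating form through a non-symmetric form and its monodromy is classical for Seifert forms and Euler forms. The distinction between even and odd circles also appears in the outer monodromies of Goncharov and Shen \cite{GS19}.

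\subsection{Further directions}
The identities in Sections~\ref{sec:weights} and \ref{sec:ext} hold over $\bZ$, so they are available at every root of unity. They may help to shorten the even case \cite{KW25}, which we do not treat. We also do not revisit the Frobenius map of \cite{KW24}, or its finiteness result for surfaces with interior punctures. Neither is needed here.

\section{Preliminaries}

\subsection{Notations}
Fix $n\ge2$. The ground ring is a commutative domain containing the unit $\hat q$. Note that $m'$ is the order of $\hat q^{2n}$ and that $d=\gcd(n,m')$. The sign $\equiv$ means congruence modulo $m'$. Matrices are regarded as bilinear forms, and an element of a finite set $V$ is identified with the corresponding basis vector of $\bZ^V$. For a domain $S$ with center $\cZ(S)$, we write $\rankZ S$ for the dimension of $S\otimes_{\cZ(S)}\Frac\cZ(S)$ over $\Frac\cZ(S)$.

For $0\le i,j\le n$, put
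\[
G(i,j)=\min(i,j)\,\bigl(n-\max(i,j)\bigr).
\]
Then $G(i,j)=G(j,i)=G(n-i,n-j)$ and $G(0,j)=0$. The matrix $G=(G(i,j))_{1\le i,j\le n-1}$ is $n$ times the inverse of the Cartan matrix of $\mathfrak{sl}_n$. The Cartan matrix has elementary divisors $1,\dots,1,n$, so $G$ has elementary divisors $1,n,\dots,n$.

\subsection{Punctured bordered surfaces}\label{sec:surf}
Our hypothesis on $\Sigma$ means the following. It is a compact oriented surface $\overline\Sigma$ without closed components, minus a finite set of boundary points, the \emph{punctures}, which meets every boundary circle. No component is a disk with one or two punctures. The components of $\partial\Sigma$ are the \emph{boundary edges}, and $\#\partial\Sigma$ is their number.

The triangulation $\lambda$ is a cell decomposition of $\overline\Sigma$ whose vertices are the punctures. The three sides of a face are distinct edges, though its vertices may coincide. If there are $E$ edges and $F$ faces, then $E-F=r(\Sigma)$.

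Label the corners of a face $c_1,c_2,c_3$ clockwise, and let $e_s$ be the side from $c_s$ to $c_{s+1}$, with indices modulo $3$. Call $e_{s-1}$ the \emph{entrance} and $e_s$ the \emph{exit} of $c_s$. The corners at a puncture $p$ form a chain in which the exit of each corner is the entrance of the next. We write $c\prec c'$ if $c$ and $c'$ are at the same puncture and $c$ comes earlier.

The exit of the last corner at $p$ is a boundary edge $e_p$. Its other end is a puncture $p^+$, where it is the entrance of the first corner. The map $p\mapsto p^+$ permutes the punctures of each boundary circle cyclically.

\section{Quantum tori in higher Teichm\"uller theory}\label{sec:tori}

\subsection{Quantum tori}
For an antisymmetric integer matrix $\sfP$ indexed by $V$, the quantum torus $\bT(\sfP)$ has basis $a^{\bk}$, $\bk\in\bZ^V$, with $a^{\bk}a^{\bk'}=\hat q^{\,\sfP(\bk,\bk')}a^{\bk+\bk'}$. We write $a_v=a^v$ and let $\bT_+(\sfP)$ be the span of the $a^{\bk}$ with $\bk\in\bN^V$.

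\begin{lem}\label{lem:sandwich}
Let $\sfP=n\Omega$ with $\Omega$ integral, and put $Z=\{\bk\in\bZ^V\mid\Omega(\bk,\cdot)\equiv0\}$. Let $S$ be an algebra with $\bT_+(\sfP)\subset S\subset\bT(\sfP)$.
\begin{enumerate}
\item[(a)] The center of $\bT(\sfP)$ is spanned by the $a^{\bk}$ with $\bk\in Z$.
\item[(b)] $\rankZ S=\rankZ\bT(\sfP)=[\bZ^V:Z]$.
\item[(c)] Suppose that $Z$ is generated by a subgroup $Z_0\supset m'\bZ^V$ and a set $\Phi\subset\bN^V$. Let $\cY$ be the algebra generated by the $a^{\bk}$ with $\bk\in(Z_0\cap\bN^V)\cup\Phi$. Then $\cZ(\bT(\sfP))$ is generated by the $a^{\bk}$ with $\bk\in Z_0\cup\Phi$, and
\[
\cZ(S)=\{x\in S\mid a^{m'\bk}x\in\cY\text{ for some }\bk\in\bN^V\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $T=\bT(\sfP)$. Conjugation by $a^{\bk'}$ multiplies $a^{\bk}$ by $\hat q^{2n\Omega(\bk',\bk)}$, which gives (a). Hence $T$ is free over $\cZ(T)$, with one basis monomial for each coset of $Z$. Since $S$ contains the $a_v$, we have $\cZ(S)=S\cap\cZ(T)$. Inverting the central element $\theta=a^{(m',\dots,m')}$ therefore turns $S$ into $T$ and $\cZ(S)$ into $\cZ(T)$. This gives (b).

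As $m'\Phi\subset Z_0$, each element of $Z$ is an element of $Z_0$ plus a sum of elements of $\Phi$. This gives the generators in (c), and shows that $\theta^Nx\in\cY$ for $x\in\cZ(T)$ and large $N$. Conversely, if $a^{m'\bk}x\in\cY$, then $x$ is central, because $\cY\subset\cZ(T)$ and $a^{m'\bk}$ is a central unit of $T$.
\end{proof}

\subsection{The $A$-version quantum tori}\label{sec:A}
We recall the definitions of \cite[Section 11]{LY23}. The \emph{small vertices} of a face are its points with integer barycentric coordinates $ijk$, $i+j+k=n$, other than the three corners. Their union over all faces is $\barV_\lambda$. For each $v\in\barV_\lambda$ fix a face $\tau(v)$ containing it. Write $v(c)$ for the coordinate of $v$ at a corner $c$ of $\tau(v)$, and put $v(c)=0$ for all other corners.

On the small vertices of one face, let $\Kt$ be the form invariant under cyclic rotation of the coordinates such that
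\begin{equation}\label{eq:rule1}
\Kt(ijk,i'j'k')=jk'+ki'+i'j\qquad\text{if } i'\le i,\ j'\ge j .
\end{equation}

Let $u\in\barV_\lambda$. For each corner $c$ with $u(c)\neq0$, a leg of weight $u(c)$ leaves $u$ through the exit of $c$ and turns left in every face until it reaches $\partial\Sigma$. It thus has one segment cutting off each corner $c'\succ c$. To this segment one assigns the small vertex on the entrance of $c'$ whose coordinate at $c'$ is $u(c)$. The \emph{skeleton} of $u$ in a face $\tau$ is the formal sum of the vertices assigned to the segments in $\tau$, plus $u$ itself if $\tau=\tau(u)$. Define
\[
\barK_\lambda(u,v)=\Kt\bigl(\text{skeleton of $u$ in $\tau(v)$},\ v\bigr).
\]
This is independent of the choices \cite[Lemmas 11.4, 11.5]{LY23}.

Attach a triangle along its side $e_1$ to each boundary edge, obtaining $(\Sigma^*,\lambda^*)$. Let $V_\lambda$ (resp.\ $V'_\lambda$) consist of the vertices in $\barV_{\lambda^*}$ not on a side $e_3$ (resp.\ $e_2$) of an attached triangle. In the triangle attached to $e_p$, put $u_{p,l}=(l,0,n-l)$ for $1\le l\le n-1$. These are precisely the vertices outside $V_\lambda$. Define $\sfC\colon\bZ^{V'_\lambda}\to\bZ^{\barV_{\lambda^*}}$ by
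\[
\sfC v=\begin{cases}
v-(0,n-k,k)&\text{if $v=ijk$ lies in an attached triangle and $k\ne0$},\\
v&\text{otherwise},
\end{cases}
\]
where $(0,n-k,k)$ is taken in the same triangle. For $v\in V_\lambda$ put $\sfK_\lambda(\bk,v)=\barK_{\lambda^*}(\sfC\bk,v)$.

Let $\barQ_\lambda$ be the Fock--Goncharov matrix, whose entries we never need, and let $\sfQ_\lambda$ be the restriction of $\barQ_{\lambda^*}$ to $V_\lambda$. The $A$-version tori are $\rA=\bT(\barP_\lambda)$ and $\A=\bT(\sfP_\lambda)$, where
\[
\barP_\lambda=\barK_\lambda\barQ_\lambda\barK_\lambda^T,\qquad \sfP_\lambda=\sfK_\lambda\sfQ_\lambda\sfK_\lambda^T .
\]
A vector in $\bZ^{\barV_\lambda}$ is \emph{balanced} if on each face it agrees modulo $n$ with a function $y_1i+y_2j+y_3k$, where $y_s\in\bZ$.

\begin{thm}[{\cite[Lemma 11.9, Proposition 11.10, Lemma 11.2]{LY23}}]\label{thm:LY1}
\leavevmode
\begin{enumerate}
\item[(a)] $\barP_\lambda=n(\barK_\lambda-\barK_\lambda^T)$.
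\item[(b)] The rows of $\barK_\lambda$ generate the lattice of balanced vectors.
\item[(c)] $|V'_\lambda|=|V_\lambda|=(n^2-1)r(\Sigma)$ and $|\barV_\lambda|=(n^2-1)r(\Sigma)-\binom n2\#\partial\Sigma$.
\end{enumerate}
\end{thm}

\subsection{The quantum trace maps}
The next theorem is all that we use about skein algebras.

\begin{thm}[{\cite[Theorems 13.1, 15.5]{LY23}}]\label{thm:LY2}
There are algebra homomorphisms
\[
\tra\colon\Sn\to\A,\qquad \rtra\colon\rSn\to\rA,
\]
and elements $\gaa_v\in\Sn$ for $v\in V'_\lambda$ and $\bar\gaa_v\in\rSn$ for $v\in\barV_\lambda$, which are sent to the $a_v$. The map $\tra$ is injective. The map $\rtra$ is injective if $n\le3$ or $\Sigma$ is a polygon.
\end{thm}

So Lemma~\ref{lem:sandwich} applies to the image of either map. When the map is injective and $\bk\ge0$, the preimage of $a^{\bk}$ is denoted by $\gaa^{\bk}$ or $\bar\gaa^{\bk}$.

\section{Center of stated $\SL(n)$-skein algebras}

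\subsection{Boundary weights}\label{sec:weights}
Let $\bB$ be the free abelian group with basis $\epsilon_{p,l}$, where $p$ is a puncture and $1\le l\le n-1$. Put $\epsilon_{p,0}=0$, and give $\bB$ the symmetric form
\[
\langle\epsilon_{p,l},\epsilon_{p',l'}\rangle=\delta_{p,p'}\,G(l,l').
\]
One can think of $\epsilon_{p,l}$ as the $l$-th fundamental weight placed on $e_p$. Define
\[
w\colon\bZ^{\barV_\lambda}\to\bB,\qquad w(v)=\sum_c\epsilon_{p(c),\,v(c)},
\]
where $p(c)$ is the puncture at the corner $c$. Let $v_{p,l}$ be the small vertex on $e_p$ with coordinate $l$ at the last corner at $p$.

\begin{lem}\label{lem:triangle}
For small vertices $v=ijk$ and $v'=i'j'k'$ of a face, and $1\le l\le n-1$,
\begin{gather}
\Kt(v,v')+\Kt(v',v)=G(i,i')+G(j,j')+G(k,k'),\label{eq:t1}\\
\Kt\bigl((n-l,l,0),v\bigr)=G(l,j),\qquad \Kt\bigl(v,(l,n-l,0)\bigr)=G(i,l).\label{eq:t2}
\end{gather}
\end{lem}

\begin{proof}
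Rotating \eqref{eq:rule1} gives
\begin{equation}\label{eq:rule2}
\Kt(ijk,i'j'k')=ki'+ij'+j'k\qquad\text{if } j'\le j,\ k'\ge k.
\end{equation}
For \eqref{eq:t1}, exchange $v$ and $v'$ if necessary and rotate so that $i'\le i$, $j'\ge j$ and $k'\le k$. By \eqref{eq:rule1} and \eqref{eq:rule2}, the left side is
\[
(jk'+ki'+i'j)+(k'i+i'j+jk')=i'(n-i)+j(n-j')+k'(n-k),
\]
as required. Next, $\Kt((n-l,l,0),v)$ equals $l(n-j)$ if $j\ge l$, by \eqref{eq:rule1}, and equals $(n-l)j$ if $j\le l$, by \eqref{eq:rule2}. This is the first formula in \eqref{eq:t2}. The second follows from the first and \eqref{eq:t1}.
\end{proof}

\begin{prop}\label{prop:weights}
For all $x,y\in\bZ^{\barV_\lambda}$,
\begin{enumerate}
\item[(a)] $\barK_\lambda(x,y)+\barK_\lambda(y,x)=\langle wx,wy\rangle$,
\item[(b)] $\barK_\lambda(x,v_{p,l})=\langle wx,\epsilon_{p,l}\rangle$,
\item[(c)] $w(v_{p,l})=\epsilon_{p,l}+\epsilon_{p^+,n-l}$.
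\end{enumerate}
\end{prop}

\begin{proof}
By the first formula in \eqref{eq:t2}, the segment of the leg from $c$ that cuts off $c'$ contributes $G(u(c),v(c'))$ to $\barK_\lambda(u,v)$. Hence
\begin{equation}\label{eq:K}
\barK_\lambda(u,v)=\Kt(u,v)+\sum_{c\prec c'}G\bigl(u(c),v(c')\bigr),
\end{equation}
where the first term is omitted if $\tau(u)\ne\tau(v)$. Add \eqref{eq:K} to its transpose. The two sums give the pairs of distinct corners at a common puncture, and \eqref{eq:t1} supplies the pairs $c=c'$. The total is $\langle wu,wv\rangle$, which proves (a).

The vertex $v_{p,l}$ has coordinate $l$ at the last corner $c'$ at $p$, coordinate $n-l$ at the first corner at $p^+$, and no other nonzero coordinate. This is (c). A first corner has no predecessor, so \eqref{eq:K} and the second formula in \eqref{eq:t2} give
\[
\barK_\lambda(u,v_{p,l})=G(u(c'),l)+\sum_{c\prec c'}G(u(c),l)=\langle wu,\epsilon_{p,l}\rangle.\qedhere
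\]
\end{proof}

Consider the two isometries of $\bB$ given by
\[
\sigma\epsilon_{p,l}=-\epsilon_{p^+,l},\qquad \bar\sigma\epsilon_{p,l}=\epsilon_{p^+,n-l},
\]
and let $\rho$ be either of them. We will study lattices $L$ with an integral bilinear form $K$ and homomorphisms $w\colon L\to\bB$, $\iota\colon\bB\to L$ such that
\begin{align}
K(x,y)+K(y,x)&=\langle wx,wy\rangle,\tag{B1}\label{B1}\\
K(x,\iota\beta)&=\langle wx,\beta\rangle,\tag{B2}\label{B2}\\
w\iota&=1+\rho.\tag{B3}\label{B3}
\end{align}
Proposition~\ref{prop:weights} says that $\barK_\lambda$ is an example, with $\iota\epsilon_{p,l}=v_{p,l}$ and $\rho=\bar\sigma$. The non-reduced torus gives a second example.

\subsection{The extended triangulation}\label{sec:ext}
Let $w^*$ be the weight map of $(\Sigma^*,\lambda^*)$, and regard $\bB$ as the part of its target supported on the punctures of $\Sigma$. On $L=\bZ^{V'_\lambda}$ put
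\[
K(x,y)=\barK_{\lambda^*}(\sfC x,\sfC y),\qquad w=w^*\sfC,\qquad \iota\epsilon_{p,l}=-u_{p,l}.
\]

\begin{lem}\label{lem:ext}
\leavevmode
\begin{enumerate}
\item[(a)] A vector $x\in\bZ^{\barV_{\lambda^*}}$ lies in $\sfC L$ if and only if $\barK_{\lambda^*}(x,u_{p,l})=0$ for all $p,l$.
\item[(b)] The map $w$ takes values in $\bB$, and \eqref{B1}--\eqref{B3} hold with $\rho=\sigma$.
\item[(c)] $\sfP_\lambda=n(K-K^T)$ and $\Lambda_{m'}=\{x\in L\mid K(x,\cdot)\equiv0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
In the triangle attached to $e_p$, the corners $c_1,c_2,c_3$ lie at $p^+$, at $p$, and at a new puncture $z$ which has no other corner. The boundary vertices of $\Sigma^*$ in this triangle are $v_{p,l}=(0,l,n-l)$ and $v_{z,n-l}=u_{p,l}$.

For $1\le k\le n-1$, the coefficient of $\epsilon_{z,k}$ in $w^*x$ is the sum of the entries of $x$ along the line of vertices in this triangle with third coordinate $k$. By the definition of $\sfC$, the lattice $\sfC L$ is cut out by the vanishing of these sums. Thus $\sfC L=(w^*)^{-1}(\bB)$. Now (a) follows from Proposition~\ref{prop:weights}(b), since $\det G\ne0$.

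We have $\sfC\iota\epsilon_{p,l}=v_{p,l}-v_{z,n-l}$, and $w^*$ sends this to
\[
(\epsilon_{p,l}+\epsilon_{z,n-l})-(\epsilon_{z,n-l}+\epsilon_{p^+,l})=(1+\sigma)\epsilon_{p,l}.
\]
This is \eqref{B3}. Identities \eqref{B1} and \eqref{B2} follow from Proposition~\ref{prop:weights}(a),(b) for $\Sigma^*$.

By (a), the vector $\barK_{\lambda^*}(\sfC x,\cdot)$ is $x\sfK_\lambda$ extended by zero. Hence $\sfP_\lambda(x,y)=\barP_{\lambda^*}(\sfC x,\sfC y)$, and Theorem~\ref{thm:LY1}(a) gives the first claim in (c). Each line above contains exactly one $u_{p,l}$, so $\sfC L$ and the $u_{p,l}$ generate $\bZ^{\barV_{\lambda^*}}$. Together with (a), this gives the second claim.
\end{proof}

\subsection{When $\hat q$ is a root of unity}
Put
\[
\bB_{m'}=\bB/\{\beta\mid\langle\beta,\cdot\rangle\equiv0\},
\]
and write $[\beta]$ for the class of $\beta$. This group is killed by $m'$ and is a direct sum with one summand for each puncture. Let $\bB_{m'}^{\rho}$ be its subgroup of $\rho$-invariant elements.

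If $p$ lies on a circle with $r$ punctures, put $\ell=\operatorname{lcm}(2,r)$. Then $\rho^\ell\epsilon_{p,l}=\epsilon_{p,l}$, so
\[
\beta_{p,l}=\sum_{j=0}^{\ell-1}\rho^j\epsilon_{p,l}
\]
is $\rho$-invariant.

\begin{prop}\label{prop:key}
Assume \eqref{B1}--\eqref{B3}, and put
\[
Z=\{x\in L\mid K(x,\cdot)\equiv K(\cdot,x)\},\qquad Z_0=\{x\in L\mid K(x,\cdot)\equiv0\}.
\]
Choose one puncture $p$ on each boundary circle. Then $Z$ is generated by $Z_0$ and the $\iota\beta_{p,l}$, and $x\mapsto[wx]$ induces an isomorphism $Z/Z_0\cong\bB_{m'}^{\rho}$.
\end{prop}

\begin{proof}
By \eqref{B1}, a vector $x$ lies in $Z$ if and only if
\begin{equation}\label{eq:crit}
2K(x,y)\equiv\langle wx,wy\rangle\qquad\text{for all }y\in L.
\end{equation}
If $x\in Z_0$, then $[wx]=0$ by \eqref{B2}, so \eqref{eq:crit} holds. Conversely, if $x\in Z$ and $[wx]=0$, then $x\in Z_0$ by \eqref{eq:crit}, since $m'$ is odd. Thus $Z/Z_0$ embeds in $\bB_{m'}$.

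Let $x\in Z$ and take $y=\iota\beta$ in \eqref{eq:crit}. By \eqref{B2} and \eqref{B3} we get $\langle wx,\beta\rangle\equiv\langle wx,\rho\beta\rangle$ for all $\beta$. As $\rho$ is an isometry, $[wx]$ is $\rho$-invariant.

If $\rho\beta=\beta$, then $w\iota\beta=2\beta$, and \eqref{B1} and \eqref{B2} give
\[
K(\iota\beta,y)=2\langle\beta,wy\rangle-\langle wy,\beta\rangle=K(y,\iota\beta).
\]
So $\iota\beta_{p,l}$ lies in $Z$ and maps to $2[\beta_{p,l}]$.

It remains to check that these classes generate $\bB_{m'}^{\rho}$. Let $\gamma$ be an invariant element supported on the circle through $p$, and let $\gamma_p$ be its component at $p$. Its other components are the $\rho^j\gamma_p$, so
\[
(\ell/r)\,\gamma=\sum_{j=0}^{\ell-1}\rho^j\gamma_p .
\]
The right side is a combination of the $[\beta_{p,l}]$. Since $\ell/r\in\{1,2\}$ and $2$ is invertible on $\bB_{m'}$, we are done.
\end{proof}

\begin{thm}\label{thm:center}
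\leavevmode
\begin{enumerate}
\item[(a)] $\cZ(\A)$ is generated by $\tra(\sfB)$ and $\{a^{\bk}\mid\bk\in\Lambda_{m'}\}$.
\item[(b)] $\cZ(\Sn)=\{x\in\Sn\mid\gaa^{m'\bk}x\in\cY_\lambda\text{ for some }\bk\in\bN^{V'_\lambda}\}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:ext}, Proposition~\ref{prop:key} applies with $\rho=\sigma$ and $Z_0=\Lambda_{m'}$, and its group $Z$ is that of Lemma~\ref{lem:sandwich} for $\sfP_\lambda$. On an odd circle $\sigma^r=-1$, so $\beta_{p,l}=0$. On an even circle,
\[
-\iota\beta_{p_1,l}=u_{p_1,l}-u_{p_2,l}+\dots+u_{p_{r-1},l}-u_{p_r,l}.
\]
The exponent vector of \eqref{eq:B} is congruent modulo $m'$ to $k$ times this vector. Hence $Z$ is generated by $\Lambda_{m'}$ and the exponent vectors of $\sfB$. Both claims now follow from Lemma~\ref{lem:sandwich}(c) and Theorem~\ref{thm:LY2}.
\end{proof}

\section{The PI-degree of the stated $\SL(n)$-skein algebra}

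By Lemma~\ref{lem:sandwich}(b) and Proposition~\ref{prop:key}, the rank over the center is
\begin{equation}\label{eq:index}
[L:Z]=[L:Z_0]\,\big/\,|\bB_{m'}^{\rho}|.
\end{equation}
We compute the two factors, including the reduced case. Put $\overline\Lambda_{m'}=\{\bk\in\bZ^{\barV_\lambda}\mid\bk\barK_\lambda\equiv0\}$.

\begin{lem}\label{lem:count1}
We have
\[
[\bZ^{\barV_\lambda}:\overline\Lambda_{m'}]=d^{\,r(\Sigma)}m^{|\barV_\lambda|},\qquad
[\bZ^{V'_\lambda}:\Lambda_{m'}]=d^{\,r(\Sigma)}m^{|V_\lambda|}.
\]
\end{lem}

\begin{proof}
Let $\Gamma\subset\bZ^V$ be the row lattice of $\barK_\lambda$ or of $\sfK_\lambda$, with $V=\barV_\lambda$ or $V_\lambda$ respectively. The index in question is the order of the image of $\Gamma$ in $(\bZ/m')^V$. By Theorem~\ref{thm:LY1}(b) and Lemma~\ref{lem:ext}(a), $\Gamma$ consists of the balanced vectors on $\Sigma$, respectively of the balanced vectors on $\Sigma^*$ that vanish at all $u_{p,l}$. In both cases $\Gamma\supset n\bZ^V$.

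Modulo $n$, the function $y_1i+y_2j+y_3k$ takes the value $l(y_{s+1}-y_s)$ at the $l$-th small vertex of $e_s$, counted from $c_s$. So it has a well-defined slope in $\bZ/n$ along each oriented side, and the slope changes sign with the orientation. The three slopes determine the function modulo $n$, and their only constraint is that they sum to zero. Thus balanced vectors modulo $n$ are the same as cellular $1$-cocycles with values in $\bZ/n$. On an attached triangle with slope $0$ along $e_3$, the slope along $e_1$ determines the function and is arbitrary. So in both cases $\Gamma/n\bZ^V$ is the group of such cocycles on $\lambda$.

Since $H^2(\overline\Sigma;\bZ)=0$, the coboundary $\bZ^E\to\bZ^F$ is onto. Hence $\Gamma/n\bZ^V\cong(\bZ/n)^{E-F}=(\bZ/n)^{r(\Sigma)}$. It follows that $r(\Sigma)$ of the elementary divisors of $\Gamma\subset\bZ^V$ equal $1$ and the others equal $n$. The image of $\Gamma$ modulo $m'$ therefore has order $(m')^{r(\Sigma)}m^{|V|-r(\Sigma)}=d^{\,r(\Sigma)}m^{|V|}$.
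\end{proof}

\begin{lem}\label{lem:count2}
We have
\[
|\bB_{m'}^{\sigma}|=(dm^{n-1})^t,\qquad |\bB_{m'}^{\bar\sigma}|=(dm^{n-1})^t\,m^{(b-t)\lfloor n/2\rfloor}.
\]
\end{lem}

\begin{proof}
On a circle with $r$ punctures, an invariant element is determined by one component $\gamma_p$, subject only to $\rho^r\gamma_p=\gamma_p$. The summand at $p$ is isomorphic to the span of the rows of $G$ modulo $m'$. As $G$ has elementary divisors $1,n,\dots,n$, its order is $m'm^{n-2}=dm^{n-1}$. If $r$ is even, there is no condition on $\gamma_p$.

Let $r$ be odd. Then $\sigma^r=-1$, which fixes only $0$. The involution $\bar\sigma^r$ exchanges $\epsilon_{p,l}$ and $\epsilon_{p,n-l}$. Since $m'$ is odd, its fixed subgroup is generated by the $[\epsilon_{p,l}+\epsilon_{p,n-l}]$ with $l\le n/2$. The corresponding rows have entries
\[
G(l,j)+G(n-l,j)=n\min(l,j,n-j).
\]
They are symmetric under $j\mapsto n-j$, and the matrix $(\min(l,j))_{1\le l,j\le\lfloor n/2\rfloor}$ has determinant $1$. So modulo $m'$ they span a group of order $m^{\lfloor n/2\rfloor}$.
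\end{proof}

\begin{thm}\label{thm:rank}
$\rankZ\Sn=\rankZ\A=d^{\,r(\Sigma)-t}\,m^{(n^2-1)r(\Sigma)-t(n-1)}$.
\end{thm}

\begin{proof}
Substitute Lemmas~\ref{lem:count1} and \ref{lem:count2} into \eqref{eq:index} with $\rho=\sigma$, and use Theorem~\ref{thm:LY1}(c).
\end{proof}

\section{On reduced stated $\SL(n)$-skein algebras}

For a boundary circle with punctures $p_1,\dots,p_r$ in cyclic order, write $\bar\gaa_{j,l}=\bar\gaa_v$ for $v=v_{p_j,l}$. Let $\overline\sfB$ consist of the elements
\begin{align*}
&\bar\gaa_{1,l}\,\bar\gaa_{2,n-l}\cdots\bar\gaa_{r-1,l}\,\bar\gaa_{r,n-l}&&(r\text{ even},\ 1\le l\le n-1),\\
&\bar\gaa_{1,l}\,\bar\gaa_{1,n-l}\cdots\bar\gaa_{r,l}\,\bar\gaa_{r,n-l}&&(r\text{ odd},\ 1\le l\le\lfloor n/2\rfloor),
\end{align*}
taken over all circles.

\begin{thm}\label{thm:reduced}
Let $\lambda$ be any triangulation of $\Sigma$.
\begin{enumerate}
\item[(a)] $\cZ(\rA)$ is generated by $\rtra(\overline\sfB)$ and $\{a^{\bk}\mid\bk\in\overline\Lambda_{m'}\}$, and
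\[
\rankZ\rA=d^{\,r(\Sigma)-t}\,m^{(n^2-1)r(\Sigma)-\binom n2\#\partial\Sigma-t(n-1)-(b-t)\lfloor n/2\rfloor}.
\]
\item[(b)] Suppose that $\rtra$ is injective, as it is when $n\le3$ or $\Sigma$ is a polygon. Let $\overline\cY_\lambda$ be the algebra generated by $\overline\sfB$ and the $\bar\gaa^{\bk}$ with $\bk\in\overline\Lambda_{m'}\cap\bN^{\barV_\lambda}$. Then $\rankZ\rSn=\rankZ\rA$, and
\[
\cZ(\rSn)=\{x\in\rSn\mid\bar\gaa^{m'\bk}x\in\overline\cY_\lambda\text{ for some }\bk\in\bN^{\barV_\lambda}\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:weights}, we may apply Proposition~\ref{prop:key} to $K=\barK_\lambda$ with $\iota\epsilon_{p,l}=v_{p,l}$ and $\rho=\bar\sigma$. Here $Z_0=\overline\Lambda_{m'}$, and the vectors $\iota\beta_{p_1,l}$ are exactly the exponent vectors of $\overline\sfB$. By Theorem~\ref{thm:LY1}(a), $Z$ is the group of Lemma~\ref{lem:sandwich} for $\barP_\lambda$. That lemma gives both centers and the equality of the ranks. The value of the rank follows from \eqref{eq:index}, Lemmas~\ref{lem:count1} and \ref{lem:count2}, and Theorem~\ref{thm:LY1}(c).
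\end{proof}

\end{document}
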